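\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\def\w{\wedge}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\om{\omega}
\def\Om{\Omega}
\def\vp{\varphi}
\def\ta{\tilde\alpha}
\def\tb{\tilde\beta}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Deformed $G_2$-instantons on complete $G_2$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $SU(2)^2$-invariant deformed $G_2$-instantons on all line bundles over all complete simply connected $G_2$ manifolds with a cohomogeneity one action of $SU(2)^2\times U(1)$. On every member of the $\mathbb{B}_7$ family, including the complete Bryant-Salamon metric on $\R^4\times S^3$, they are parametrised by $\R^3$. On the $\mathbb{D}_7$ family there is a second component, which does not contain the flat connection. On the manifolds $M_{m,n}$ every line bundle carries a $1$-parameter family. We also prove an existence theorem which requires no symmetry. It implies that every complete ALC manifold of cyclic type with holonomy $G_2$ admits non-flat deformed $G_2$-instantons.
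\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\om_0$ and $\Om_0$ be the standard K\"ahler form and complex volume form of $\C^3$. A $G_2$-structure on a $7$-manifold $M$ is a $3$-form $\vp$ modelled pointwise on $dt\w\om_0+\mathrm{Re}\,\Om_0$ on $\R\times\C^3$. It induces a metric and an orientation, and we write $\psi=*\vp$. If $d\vp=d\psi=0$, then the metric is Ricci-flat with holonomy contained in $G_2$, and we call $(M,\vp)$ a \textit{$G_2$ manifold}. Lee and Leung \cite{LL} obtained the second equation below as the mirror of the condition for a cycle to be calibrated.

\begin{Def}
Consider a unitary connection on a line bundle over $M$, and regard its curvature as a real $2$-form $F$ with $[F/2\pi]$ integral. The connection is a \textit{$G_2$-instanton} if $F\w\psi=0$. It is a \textit{deformed $G_2$-instanton}, or deformed Donaldson-Thomas connection, if
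\begin{equation}\label{ddt}
\tfrac16F^3=F\w\psi.
\end{equation}
\end{Def}

Few solutions of (\ref{ddt}) are known. Lotay and Oliveira \cite{LO2} found examples for coclosed $G_2$-structures on $3$-Sasakian manifolds. Kawai and Yamamoto \cite{KY} developed the deformation theory, and Kawai \cite{Kaw} proved existence on compact manifolds with holonomy $G_2$ once the metric is scaled up sufficiently. The work closest to ours is that of Fowdar \cite{Fow}. He constructed a $1$-parameter family on $\R^4\times S^3$ with the metric of Brandhuber-Gomis-Gubser-Gukov (BGGG) \cite{BGGG}, and further examples on the Bryant-Salamon cone, by integrating a single ODE. He left open both the general invariant system and the existence of solutions for the complete Bryant-Salamon metric \cite{BS}.

The BGGG and Bryant-Salamon metrics are two entries in a much longer list. Foscolo, Haskins and Nordstr\"om \cite{FHN1} showed that the complete simply connected $G_2$ manifolds with a cohomogeneity one action of $SU(2)^2\times U(1)$ form two families on $\R^4\times S^3$, called $\mathbb{B}_7$ (see also \cite{Bog}) and $\mathbb{D}_7$, and one family on each of infinitely many manifolds $M_{m,n}$. Each family consists of asymptotically locally conical (ALC) metrics together with one asymptotically conical member. Invariant $G_2$-instantons on some of these spaces are studied in \cite{LO1,MNT,ST}.

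In this article we determine all $SU(2)^2$-invariant deformed $G_2$-instantons, up to gauge, on every manifold in this list.
\begin{itemize}
\item On each member of the $\mathbb{B}_7$ family they are parametrised by $\R^3$, see Theorem \ref{thmB}. This settles both problems left open in \cite{Fow}, whose family is a half-line in this $\R^3$.
\item On each member of the $\mathbb{D}_7$ family they are parametrised by the disjoint union $\R^3\sqcup(\R^3\setminus\{0\})$, see Theorem \ref{thmD}.
\item On each line bundle over $M_{m,n}$ they are parametrised by a line with zero, one or two points removed, according to the size of the Chern class, see Theorem \ref{thmC}.
\end{itemize}
No smallness assumption is made, and the metrics need not be explicit. The main point is that the reduced equations degenerate only where a certain determinant vanishes, and that completeness of the metric pushes solutions away from this locus.

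We then drop the symmetry. On any complete non-compact $G_2$ manifold of bounded geometry, we show that small deformed $G_2$-instantons with curvature in $L^6$ correspond bijectively to small $G_2$-instantons with curvature in $L^6$, see Theorem \ref{thmgen}. This is a non-compact counterpart of Kawai's theorem. Combined with a recent result of \cite{FHN3}, it gives a $1$-parameter family of solutions on every complete ALC manifold of cyclic type with holonomy $G_2$, see Corollary \ref{corALC}. We make no claim about solutions which are neither invariant nor small.

\section{The $SU(2)^2$-invariant $G_2$-structures}\label{structures}

We follow the conventions of \cite{FHN1}, which builds on \cite{MS}. Let $G=SU(2)^2$, and let $e_i,e_i'$ be left-invariant $1$-forms with $de_i=-e_{jk}$ and $de_i'=-e'_{jk}$. Here $(i,j,k)$ is a cyclic permutation of $(1,2,3)$ and $e_{jk}=e_j\w e_k$. The dual vector fields are $E_i,E_i'$. Our manifolds are vector bundles $M=G\times_KV$, and $t\in[0,\infty)$ is the distance to the singular orbit $G/K$. Pulled back to $\R^+\times G$, the $3$-form is
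\[
\vp=p\,e_{123}+q\,e'_{123}+d\Big(\sum_i a_i(t)\,e_i\w e_i'\Big),
\]
with $p,q$ constant. Put $w_i=\dot a_j\dot a_k$ and
\[
\Lambda=2\sum_{i<j}a_i^2a_j^2-\sum_ia_i^4+4(q-p)a_1a_2a_3-2pq\sum_ia_i^2-p^2q^2 .
\]
(This quartic is called $-\Lambda$ in \cite{FHN1}.) For $t>0$ we have $\dot a_i>0$ and $\sqrt\Lambda=2\dot a_1\dot a_2\dot a_3>0$. The $4$-form is $\psi=\frac12\om^2-dt\w\Om^-$, where
\[
\tfrac12\om^2=-\sum_iw_i\,e_{jk}\w e'_{jk},\qquad
\Om^-=\alpha\,e_{123}+\beta\,e'_{123}+\sum_i(\gamma_i\,e_i\w e'_{jk}+\delta_i\,e_i'\w e_{jk}),
\]
and
\begin{equation}\label{coeff}
\begin{aligned}
\sqrt\Lambda\,\alpha&=2a_1a_2a_3-p\,(a_1^2+a_2^2+a_3^2+pq),\\
\sqrt\Lambda\,\beta&=2a_1a_2a_3+q\,(a_1^2+a_2^2+a_3^2+pq),\\
\sqrt\Lambda\,\gamma_i&=a_i(a_i^2-a_j^2-a_k^2+pq)-2q\,a_ja_k,\\
\sqrt\Lambda\,\delta_i&=a_i(a_i^2-a_j^2-a_k^2+pq)+2p\,a_ja_k.
\end{aligned}
\end{equation}
The condition $d\psi=0$ reads
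\begin{equation}\label{hitchin}
\dot w_i=-(\gamma_i+\delta_i)=\frac{1}{2\sqrt\Lambda}\frac{\partial\Lambda}{\partial a_i}.
\end{equation}

We consider complete $G_2$ manifolds of this form which belong to one of three types. In each case the $a_i$ are smooth at $t=0$.
\begin{itemize}
\item[\textbf{I.}] $K=\Delta SU(2)$ and $M=\R^4\times S^3$. Here $p=-q>0$, the $a_i$ are even, and $a_i=p+c_0t^2+O(t^4)$ with $c_0>0$.
\item[\textbf{II.}] $K=\{1\}\times SU(2)$ and $M=\R^4\times S^3$. Here $p<0=q$, the $a_i$ are even, and $a_i=c_it^2+O(t^4)$ with $c_i>0$.
\item[\textbf{III.}] $K$ is the circle generated by $nE_3-mE_3'$, for coprime $m,n>0$. The principal isotropy group is $\Z_{2(m+n)}\subset K$, and $M=M_{m,n}$. Here $p=-m^2\rho$ and $q=n^2\rho$ with $\rho>0$. The function $a_3$ is even, with $a_3(0)=mn\rho$ and $\ddot a_3(0)>0$. Moreover $a_2(t)=-a_1(-t)$ and $\dot a_1(0)>0$. Finally $a_1=a_2$, unless $m=n=1$.
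\end{itemize}
By \cite[Theorem E and Proposition 4.5]{FHN1}, every complete simply connected $SU(2)^2\times U(1)$-invariant $G_2$ manifold is isometric to one of these with $a_1=a_2$. Types I and II give the $\mathbb{B}_7$ and $\mathbb{D}_7$ families. We include in each of them the case $a_1=a_2=a_3$, which is the Bryant-Salamon metric with two different actions of $G$. Note that our three types do not presuppose the additional $U(1)$ symmetry, except in type III with $m\ne n$.

We shall need some sign information on the coefficients (\ref{coeff}). For any permutation $(i,j,k)$ put
\[
R_k=(a_i+a_j)^2-(a_k+p)(a_k-q),\qquad S_k=(a_k-p)(a_k+q)-(a_i-a_j)^2 .
\]
Expanding, one finds
\[
R_kS_k=\Lambda+(p+q)^2a_k^2,\qquad R_k+S_k=4a_ia_j+2(q-p)a_k .
\]
So $R_k$ and $S_k$ have a common sign, which is constant for $t>0$. Inspection near $t=0$ shows that this sign is positive in types I and II, and in type III if $a_1=a_2$. In type III with $m=n=1$ we have $R_3=4\dot a_1(0)^2t^2+O(t^4)$, so $R_3,S_3>0$ there too.

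If $q=-p$, then (\ref{coeff}) and (\ref{hitchin}) give
\begin{equation}\label{sym}
\begin{gathered}
\alpha=\beta,\qquad\gamma_i=\delta_i=-\tfrac12\dot w_i,\\
\sqrt\Lambda\,(\alpha+\gamma_i)=(a_i+p)S_i,\qquad\sqrt\Lambda\,(\alpha-\gamma_i)=(a_i-p)R_i .
\end{gathered}
\end{equation}
For all $p,q$ and any permutation $(i,j,k)$, equation (\ref{hitchin}) yields
\begin{align}
\frac{d}{dt}\big(\dot a_k(\dot a_i-\dot a_j)\big)&=\frac{2R_k}{\sqrt\Lambda}\,(a_i-a_j),\label{diff}\\
\frac{d}{dt}(a_jw_j-a_iw_i)&=\frac{2}{\sqrt\Lambda}\,(a_i^2-a_j^2)(a_i^2+a_j^2-a_k^2+pq).\label{wron}
\end{align}
The next lemma is where completeness enters. It is a variant of the incompleteness criterion of \cite[\S6]{FHN1}, where the same comparison quantities appear in the $U(1)$-invariant case.

\begin{Lem}\label{incomplete}
Suppose $\vp$ is of type I, of type II, or of type III with $a_1=a_2$. Let $(i,j,k)$ be a permutation such that $a_j\ge a_k$ everywhere, with $i=3$ in type III. Then there is no $t_0>0$ at which both $a_i>a_j$ and $\dot a_i>\dot a_j$.
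\end{Lem}

\begin{proof}
Suppose there is. By (\ref{diff}) both inequalities persist for $t\ge t_0$, so $a_i-a_j$ is increasing. Below, $c$ and $C$ denote positive constants independent of $t\geq t_0$. As $a_i$ is increasing and exceeds $\sqrt{-pq}$, we have $a_i^2+pq\ge ca_i^2$. As $0<a_k\le a_j<a_i$, we have $\Lambda+|a_i\,\partial\Lambda/\partial a_i|\le Ca_i^4$. Put
\[
W=a_iw_i,\qquad Z=a_jw_j-a_iw_i=a_ia_j\dot a_k\,\frac{d}{dt}\log\frac{a_i}{a_j}.
\]
By (\ref{wron}) and (\ref{hitchin}),
\begin{equation}\label{ZW}
\dot Z\ge\frac{c\,(a_i-a_j)\,a_i^3}{\sqrt\Lambda},\qquad
\dot W=\frac{\Lambda+a_i\,\partial\Lambda/\partial a_i}{2\sqrt\Lambda}\le\frac{Ca_i^4}{\sqrt\Lambda}.
\end{equation}
In particular $\dot Z\ge c$, so $Z\to\infty$. It follows that $a_i\to\infty$. Otherwise all three functions would be bounded and $\dot a_i+\dot a_k$ would be integrable, whereas $a_j\dot a_i\dot a_k\ge Z\to\infty$.

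Choose $t_1\geq t_0$ with $Z>0$ on $[t_1,\infty)$. On this interval $a_i/a_j$ increases, so $a_i-a_j\ge ca_i$. By (\ref{ZW}), for small $\varepsilon>0$ we have $\dot Z\ge\varepsilon\dot W$ on $[t_1,\infty)$ and $Z(t_1)\ge\varepsilon W(t_1)$. Hence $Z\ge\varepsilon W$, that is, $\dot a_i/a_i\ge(1+\varepsilon)\,\dot a_j/a_j$. Therefore $a_j/a_i\to0$ and $a_k/a_i\to0$. This forces $\Lambda/a_i^4\to-1$, which contradicts $\Lambda>0$.
\end{proof}

\begin{Prop}\label{signs}
\begin{enumerate}
\item In types I and II, the two largest of the functions $a_1,a_2,a_3$ coincide. In particular the additional $U(1)$ symmetry is automatic.
\item In type II, $\alpha,\beta>0$ and $\gamma_i,\delta_i<0$ for $t>0$.
\item In type III, $\alpha,\beta>0$ for $t>0$, and for each $T>0$ there is $c>0$ such that $\dot w_3+2\sqrt{\alpha\beta}\ge ct$ on $(0,T]$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $u=a_i-a_j$. The function $\dot a_ku\dot u$ vanishes at $t=0$, and by (\ref{diff}) its derivative is $\dot a_k\dot u^2+2R_ku^2/\sqrt\Lambda\geq0$. If it vanishes at some $t_1>0$, then $u=0$ on $[0,t_1]$, and so $u\equiv0$ by uniqueness for the linear equation (\ref{diff}). Thus either $u\equiv0$, or $u\dot u>0$ for all $t>0$. We can therefore order the functions globally as $a_i\ge a_j\ge a_k$, and Lemma \ref{incomplete} gives $a_i\equiv a_j$.

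(2) By (1), $a_i^2<a_j^2+a_k^2$ for every $i$. Now use (\ref{coeff}) with $p<0=q$.

(3) Recall that $\sqrt\Lambda$ has a simple zero at $t=0$. If $m=n=1$, then (\ref{sym}) gives $\alpha=\beta>|\gamma_3|$ and $\dot w_3+2\alpha=2(a_3+\rho)R_3/\sqrt\Lambda$, which proves the claim.

Otherwise write $a=a_1=a_2$, $b=a_3$, $r=b(0)=\sqrt{-pq}$ and $B=b^2-r^2>0$. We have $b-a\le r$. Indeed $b-a=r$ at $t=0$, so if this failed there would be a point with $b>a$ and $\dot b>\dot a$, contrary to Lemma \ref{incomplete}. Next,
\begin{gather*}
\sqrt\Lambda\,\alpha=2a^2(b-p)-pB>0,\qquad\sqrt\Lambda\,\beta=2a^2(b+q)+qB>0,\\
\sqrt\Lambda\,\dot w_3=2a^2(2b+q-p)-2bB .
\end{gather*}
The Cauchy-Schwarz inequality gives $\sqrt{\Lambda\alpha\beta}\ge2a^2(b+r)+rB$. Since $q-p\ge2r$, we obtain
\[
\sqrt\Lambda\,\big(\dot w_3+2\sqrt{\alpha\beta}\big)\ge2(b+r)\big(4a^2-(b-r)^2\big)\ge6(b+r)a^2 .
\]
The claim follows because $\dot a(0)>0$.
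\end{proof}

\section{The instanton ODEs}

We call a connection \textit{invariant} if its curvature is $G$-invariant. The manifolds above are simply connected, so gauge equivalence classes of connections correspond to closed $2$-forms $F$ with $[F/2\pi]$ integral. Since $H^1(\mathfrak g)=H^2(\mathfrak g)=0$, a closed invariant $2$-form on $\R^+\times G$ can be written uniquely as
\begin{equation}\label{ansatz}
F=d\theta,\qquad\theta=\sum_i\big(x_i(t)\,e_i+y_i(t)\,e_i'\big).
\end{equation}
We regard $x$ and $y$ as functions with values in Euclidean $\R^3$. The following lemma is an instance of the method of Eschenburg and Wang \cite{EW}; compare \cite{LO1,MNT}.

\begin{Lem}\label{smooth}
The form (\ref{ansatz}) defines a smooth $2$-form on $M$ if and only if $x,y$ are smooth even functions of $t$ and
\begin{itemize}
\item in type I, $x(0)=y(0)=0$;
\item in type II, $y(0)=0$;
\item in type III, $x_1=x_2=y_1=y_2=0$.
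\end{itemize}
In type III, $[F/2\pi]$ is $2(nx_3(0)-my_3(0))$ times a fixed generator of $H^2(M,\Z)\cong\Z$.
\end{Lem}

\begin{proof}
An invariant $1$-form on $G\times_KV$ is the same as a smooth $K$-equivariant map $V\to(\mathfrak g/\mathfrak k)^*\oplus V^*$. Its $dt$ component is a smooth closed form and may be discarded.

In types I and II we have $H^2(M)=0$, so by averaging a smooth $F$ has an invariant primitive. Here $V=\mathbb H$. The smooth equivariant maps from $\mathbb H$ to $\R$, $\mathbb H$ and $\mathrm{Im}\,\mathbb H$ are $u$, $vu$ and $vu\bar v$ respectively, where $u$ is a smooth function of $|v|^2$ with values in the target. So the coefficients of $\theta$ coming from a trivial summand of $\mathfrak g/\mathfrak k$ are arbitrary even functions, and all others are $t^2$ times even functions. Trivial summands occur only in type II, where they are spanned by the $E_i$.

In type III, a generator of the principal isotropy group rotates the planes $\langle e_1,e_2\rangle$ and $\langle e_1',e_2'\rangle$ non-trivially, so only $x_3,y_3$ survive. The generator of $K$ with period $2\pi$ is $\xi=2(nE_3-mE_3')$. If $x_3,y_3$ are constant, then $d\theta$ is $\theta(\xi)$ times the curvature of a connection on the circle bundle $G\to G/K$. The Euler class of this bundle generates $H^2(G/K,\Z)=H^2(M,\Z)$, because $G$ is $2$-connected. Subtracting such a form reduces us to the case of exact $F$. There we argue as before with $V=\C$, and find that the smooth invariant primitives are those with $x_3,y_3$ even and $\theta(\xi)=0$ at $t=0$.
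\end{proof}

\begin{Prop}\label{odes}
The form (\ref{ansatz}) satisfies (\ref{ddt}) if and only if, for $i=1,2,3$,
\begin{equation}\label{system}
w_i\dot x_i=\gamma_ix_i+\ta\,y_i,\qquad w_i\dot y_i=\delta_iy_i+\tb\,x_i,
\end{equation}
where $\ta=\alpha-\langle x,\dot x\rangle$ and $\tb=\beta-\langle y,\dot y\rangle$.
\end{Prop}

\begin{proof}
Write $F=dt\w\dot\theta+f$ with $f=-\sum_i(x_ie_{jk}+y_ie'_{jk})$. Then $f^3=0$ and $f\w\om^2=0$. So (\ref{ddt}) is equivalent to $\frac12\dot\theta\w(f^2-\om^2)+f\w\Om^-=0$, cf. \cite[\S6]{Fow}. On the left hand side, the coefficient of $e_{123}\w e'_{jk}$ is $\langle x,\dot x\rangle y_i+w_i\dot x_i-\gamma_ix_i-\alpha y_i$, and that of $e_{jk}\w e'_{123}$ is $\langle y,\dot y\rangle x_i+w_i\dot y_i-\delta_iy_i-\beta x_i$.
\end{proof}

To solve (\ref{system}) for the derivatives, put
\[
D=1+\sum_i\frac{x_iy_i}{w_i}.
\]
Multiplying the equations by $x_i/w_i$ and $y_i/w_i$ respectively and summing gives
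\begin{equation}\label{tilde}
D\,\ta=\alpha-\sum_i\frac{\gamma_ix_i^2}{w_i},\qquad D\,\tb=\beta-\sum_i\frac{\delta_iy_i^2}{w_i}.
\end{equation}
Conversely, if $D\ne0$ and $\ta,\tb$ are defined by (\ref{tilde}), then (\ref{system}) implies $\ta=\alpha-\langle x,\dot x\rangle$ and $\tb=\beta-\langle y,\dot y\rangle$. So on the set $\{t>0,\ D\ne0\}$ we have a regular system of ODEs.

\begin{Lem}\label{continue}
Let $(x,y)$ solve (\ref{system}) on $[t_0,T)$, where $0<t_0<T<\infty$. If $\inf|D|>0$, then the solution extends beyond $T$.
\end{Lem}

\begin{proof}
By (\ref{tilde}), $|\langle x,\dot x\rangle|=|\alpha-\ta|\le C(1+|x|^2)$, and similarly for $y$. By Gr\"onwall's inequality $(t,x,y)$ stays in a compact subset of $\{t>0,\ D\ne0\}$.
\end{proof}

At the singular orbit we use the following theorem of Malgrange \cite{Mal}, see \cite[Theorem 4.7]{FH}, applied in the variable $t^2$.

\begin{Prop}\label{malgrange}
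Let $\Phi$ be smooth near $(0,u_0)\in\R\times\R^N$, with $\Phi(0,u_0)=0$. Suppose that no eigenvalue of $\partial_u\Phi(0,u_0)$ has positive real part. Then $t\dot u=\Phi(t^2,u)$ has a unique smooth even solution near $t=0$ with $u(0)=u_0$.
\end{Prop}

In each type we first find all smooth solutions near $t=0$, and then show that they extend to $[0,\infty)$ with $D\ne0$. By uniqueness for regular ODEs, this accounts for all global solutions. In the local equations below, $O(t^2)$ stands for $t^2$ times a smooth function of $t^2$ and the unknowns.

\section{Deformed $G_2$-instantons on $\R^4\times S^3$}

\subsection{The $\mathbb{B}_7$ family}
Let $\vp$ be of type I. Then $R_i=4pc_0t^2+O(t^4)$ and $S_i=c_0^2t^4+O(t^6)$, so $(\alpha-\gamma_i)/(\alpha+\gamma_i)\to2$ as $t\to0$ by (\ref{sym}). Hence
\[
w_i=4c_0^2t^2+O(t^4),\qquad\gamma_i=\delta_i=-4c_0^2t+O(t^3),\qquad\alpha=\beta=12c_0^2t+O(t^3),
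\]
where $w_i$ is even and the other functions are odd. By Lemma \ref{smooth} we must look for $x=t^2X$ and $y=t^2Y$, with $X,Y$ smooth and even. Then $D=1+O(t^2)$, and (\ref{system}), (\ref{tilde}) become
\[
t\dot X=3(Y-X)+O(t^2),\qquad t\dot Y=3(X-Y)+O(t^2).
\]
A smooth solution must have $X(0)=Y(0)=v$ for some $v\in\R^3$. The eigenvalues of the linearisation are $0$ and $-6$, so Proposition \ref{malgrange} gives exactly one local solution for each $v$. By (\ref{sym}) the system is symmetric in $x$ and $y$, and uniqueness forces $x=y$. But then $D\ge1$, so the solution exists for all $t$ by Lemma \ref{continue}. We have proved:

\begin{Th}\label{thmB}
Let $(\R^4\times S^3,\vp)$ be of type I, for instance the BGGG or the complete Bryant-Salamon manifold. For each $v\in\R^3$ there is a unique invariant deformed $G_2$-instanton
\[
A_v=\sum_ix_i(t)\,(e_i+e_i'),\qquad x=vt^2+O(t^4).
\]
It is smooth on all of $\R^4\times S^3$, and it is flat only if $v=0$. Every invariant deformed $G_2$-instanton is gauge equivalent to exactly one $A_v$.
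\end{Th}

After relabelling the indices, the functions $f_i$ of \cite{Fow} are our $4x_i$. The solutions found there are those on the BGGG manifold with $v$ on one half of the axis fixed by $U(1)$.

\subsection{Behaviour at infinity}
By Proposition \ref{signs} we may assume that $a_1=a_2\ge a_3$. Either $\vp$ is the Bryant-Salamon structure, or it is ALC with
\begin{equation}\label{alc}
a_1\sim t^3/18,\qquad a_3\sim\ell t^2/6
\end{equation}
for some $\ell>0$; see \cite[Theorem 6.16]{FHN1} and \cite[\S2]{ST}.

\begin{Prop}\label{asymptotics}
Let $v\ne0$. As $t\to\infty$ the connection $A_v$ behaves as follows.
\begin{enumerate}
\item In the Bryant-Salamon case, $|x|^2\sim t^4/(432\log t)$. Thus the curvature tends to zero like $(\log t)^{-1/2}$.
\item In the ALC case with $v_1=v_2=0$, the function $x_3$ has a non-zero limit, which is bounded by a constant depending only on $\vp$.
\item In the ALC case with $(v_1,v_2)\ne0$, the function $x_3$ is bounded and $x_1^2+x_2^2\sim t^4/36$.
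\end{enumerate}
\end{Prop}

\begin{proof}
Put $\sigma_i=\alpha+\gamma_i$, which is positive by (\ref{sym}), and $s=\langle x,\dot x\rangle$. Then (\ref{system}) gives
\begin{equation}\label{reduced}
w_i\dot x_i=(\sigma_i-s)x_i,\qquad s=\frac1D\sum_i\frac{\sigma_ix_i^2}{w_i}\ge0 .
\end{equation}

(1) Here $w_i=w$ and $\sigma_i=\sigma$ do not depend on $i$. From $2\dot a_1^3=\sqrt\Lambda$ we get $w=t^4/108+O(t^3)$ and $\sigma=t^3/54+O(t^2)$. The function $u=|x|^2$ solves $(w+u)\dot u=2\sigma u$. Let $u_0>0$ solve $w\dot u_0=2\sigma u_0$, normalised so that $u_0/w\to1$. Then $h=u_0/u$ satisfies
\[
\dot h=\frac{2\sigma}{w}\cdot\frac{u_0/w}{1+u_0/(wh)}.
\]
So $h$ increases, whence $\dot h\ge c/t$ for large $t$, and $h\to\infty$. It follows that $\dot h\sim4/t$ and $u\sim w/(4\log t)$. Finally $|\dot x|\le\sigma|x|/w$, so $|F|$ is comparable to $|x|/t^2$ on the conical end.

In the ALC case, (\ref{alc}), (\ref{hitchin}) and (\ref{sym}) give $w_1\sim\ell t^3/18$, $w_3\sim t^4/36$, $\sigma_1\sim t^3/18$ and $\sigma_3=O(t)$. As $s\ge0$, we have $|x_3(t)|\le|x_3(1)|\exp\int_1^\infty\sigma_3/w_3\,dt<\infty$ for $t\ge1$.

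(2) Here $x_1=x_2=0$ and $0\le x_3\dot x_3=s\le\sigma_3$. So $|x_3|$ increases, and $x_3(1)^2\le2\int_0^1\sigma_3\,dt$ independently of $v$.

(3) Let $u=x_1^2+x_2^2>0$. We have $D(\sigma_1-s)=\sigma_1+(\sigma_1-\sigma_3)x_3^2/w_3\sim\sigma_1$ and $D\sim1+u/w_1$. So (\ref{reduced}) gives $\dot u+w_1\dot u/u\sim2\sigma_1$. Hence $u$ is eventually increasing and $u=O(t^4)$. The second term therefore integrates to $O(t^3\log t)$, and $u\sim2\int_0^t\sigma_1\sim t^4/36$.
\end{proof}

The undeformed equation is $w_i\dot x_i=\sigma_ix_i$. Its solutions have non-decaying curvature in case (1), an arbitrary limit in case (2), and exponential growth in case (3). The bound in (2) was observed for the BGGG metric in \cite{Fow}.

\subsection{The $\mathbb{D}_7$ family}
Let $\vp$ be of type II. From (\ref{coeff}), (\ref{hitchin}) and $\sqrt\Lambda=16c_1c_2c_3t^3+O(t^5)$ we get
\begin{gather*}
w_i=4c_jc_kt^2+O(t^4),\qquad\delta_i=-8c_jc_kt+O(t^3),\\
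\alpha=O(t),\qquad\beta=\tfrac18t^3+O(t^5),\qquad\gamma_i=O(t^3),
\end{gather*}
with the same parities as before. By Lemma \ref{smooth} we write $x_i=4c_jc_kX_i$ and $y=t^2Y$, with $X,Y$ smooth and even. Then $D=1+\langle X,Y\rangle+O(t^2)$, and (\ref{tilde}) gives
\[
D\,\ta=O(t),\qquad D\,\tb=t^3\big(\tfrac18+2|Y|^2+O(t^2)\big).
\]
For a smooth solution $\tb=\beta-\langle y,\dot y\rangle=O(t^3)$, so $D(0)\ne0$. The system (\ref{system}) becomes
\[
t\dot X=O(t^2),\qquad t\dot Y=-4Y+\mu X+O(t^2),\qquad\text{where }\ \mu=\frac{\frac18+2|Y|^2}{1+\langle X,Y\rangle}.
\]
In contrast with type I, the cubic term of (\ref{ddt}) now contributes at leading order. Put $z=X(0)$. The right hand side vanishes at $t=0$ precisely when $Y(0)=\lambda z$ with $\mu=4\lambda$, that is, with
\begin{equation}\label{quadratic}
16|z|^2\lambda^2+32\lambda=1 .
\end{equation}
This equation has two roots if $z\ne0$ and one if $z=0$, and
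\[
D(0)=1+\lambda|z|^2=\pm\sqrt{1+|z|^2/16}.
\]
At such a point $\partial_Y\mu=(4Y-\mu X)/(1+\langle X,Y\rangle)=0$. So the linearisation is block triangular with eigenvalues $0$ and $-4$. Proposition \ref{malgrange} gives exactly one local solution for each pair $(z,\lambda)$.

It remains to keep $D$ away from zero. By (\ref{system}) and (\ref{hitchin}) we have $\frac{d}{dt}(w_ix_iy_i)=\ta y_i^2+\tb x_i^2$, and hence
\[
D\dot D=\sum_i\frac{(D\ta)\,y_i^2+(D\tb)\,x_i^2-2D\,\dot w_ix_iy_i}{w_i^2}.
\]
By (\ref{tilde}) and Proposition \ref{signs}(2), $D\ta\ge\alpha>0$ and $D\tb\ge\beta>0$. So on any interval $[t_0,T)$ with $0<t_0<T<\infty$ there are constants $c,C>0$ such that
\[
D\dot D\ge(c-C|D|)\,(|x|^2+|y|^2).
\]
Thus $|D|\ge\min(|D(t_0)|,c/C)$ there, and Lemma \ref{continue} shows that the solution is global. We have proved:

\begin{Th}\label{thmD}
Let $(\R^4\times S^3,\vp)$ be of type II. Up to gauge, the invariant deformed $G_2$-instantons are in bijection with the solutions $(z,\lambda)\in\R^3\times\R$ of (\ref{quadratic}), by means of
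\[
x_i(0)=4c_jc_kz_i,\qquad y=\lambda zt^2+O(t^4).
\]
Those with $\lambda>0$ form a copy of $\R^3$, whose origin is the flat connection. Those with $\lambda<0$ form a copy of $\R^3\setminus\{0\}$.
\end{Th}

The function $D$ is everywhere positive on the first family and everywhere negative on the second. So no path of invariant solutions joins the second family to the flat connection. Theorem \ref{thmD} applies in particular to the Bryant-Salamon metric.

\section{Deformed $G_2$-instantons on $M_{m,n}$}

Let $\vp$ be of type III. By Lemma \ref{smooth} only $x_3$ and $y_3$ occur, and we drop the index $3$ from $x,y,w,\gamma,\delta$. With $Q=wD=w+xy$, the system (\ref{system}) reads
\begin{equation}\label{planar}
Q\,\dot x=\gamma x+\alpha y,\qquad Q\,\dot y=\beta x+\delta y .
\end{equation}
The function $w$ is even, with $w(0)=\dot a_1(0)^2>0$. The right hand sides of (\ref{coeff}) for $\alpha,\beta,\gamma,\delta$ are even and vanish at $t=0$, while $\sqrt\Lambda=2w\dot a_3$ is odd with a simple zero. So $\alpha,\beta,\gamma,\delta$ are smooth odd functions.

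Using (\ref{hitchin}), and then $|xy|\ge w-|Q|$, we obtain for $t>0$
\begin{equation}\label{Q}
Q\dot Q=w\dot w+\alpha y^2+\beta x^2\ge w\big(\dot w+2\sqrt{\alpha\beta}\big)-2\sqrt{\alpha\beta}\,|Q| .
\end{equation}
Suppose that a smooth even solution had $Q(0)=0$. Then $Q=O(t^2)$, so the left hand side of (\ref{Q}) would be $O(t^3)$. By Proposition \ref{signs}(3) the right hand side would be at least $ct-O(t^3)$ with $c>0$, which is impossible.

If instead $Q(0)\ne0$, then (\ref{planar}) is regular at $t=0$. It has a unique local solution for each such initial value, and this solution is even because the system is invariant under $t\mapsto-t$. By (\ref{Q}) and Proposition \ref{signs}(3), on any interval $[t_0,T)$ with $0<t_0<T<\infty$ we have $Q\dot Q\ge c-C|Q|$. So $|Q|\ge\min(|Q(t_0)|,c/C)$ there, and the solution is global by Lemma \ref{continue}.

By Lemma \ref{smooth}, the connection lives on the line bundle with first Chern class $\kappa\in\Z$ exactly when $2(nx(0)-my(0))=\kappa$. On this line the equation $Q(0)=0$ becomes $2my(0)^2+\kappa y(0)+2nw(0)=0$. We have proved:

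\begin{Th}\label{thmC}
Let $(M_{m,n},\vp)$ be of type III, and let $L$ be the line bundle with first Chern class $\kappa\in\Z\cong H^2(M_{m,n},\Z)$. Up to gauge, the invariant deformed $G_2$-instantons on $L$ are in bijection, through their initial values, with
\[
\big\{(x_0,y_0)\in\R^2\ :\ 2(nx_0-my_0)=\kappa,\ \ x_0y_0\ne-\dot a_1(0)^2\big\}.
\]
This is a line with zero, one or two points removed, according as $\kappa^2$ is less than, equal to or greater than $16mn\,\dot a_1(0)^2$. In particular, every line bundle carries non-flat deformed $G_2$-instantons.
\end{Th}

\section{Deformed $G_2$-instantons without symmetry}

In this section $(M,\vp)$ is any connected, complete, non-compact $G_2$ manifold of \textit{bounded geometry}, meaning that the curvature is bounded and the injectivity radius is positive. Since $M$ is Ricci-flat, all derivatives of the curvature are bounded too. In the compact case Kawai \cite{Kaw} perturbs $G_2$-instantons to solutions of (\ref{ddt}). We do the same here, but work directly with curvature forms, so that no Fredholm theory or asymptotic model is needed.

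We use two standard facts, cf. \cite{Bry,Kar}. First, every $2$-form $\eta$ satisfies
\begin{equation}\label{pointwise}
|\eta|^2\vol=|\eta\w\psi|^2\vol-\eta\w\eta\w\vp .
\end{equation}
Second, the operator $\mathcal D(h,\xi)=(d^*\xi,\ dh+*(d\xi\w\psi))$ on $\Om^0\oplus\Om^1$ is elliptic, with $\mathcal D^2=\nabla^*\nabla$.

Fix $\nu\in(0,1)$ and a small radius $r_0$. Let $\eta$ be a closed $L^2$ $2$-form on a ball $B_{2r_0}$, and let $\xi$ be its primitive of least $L^2$ norm. Then $d^*\xi=0$ and $\|\xi\|_{L^2}\le C\|\eta\|_{L^2}$. Interior Schauder estimates for $\mathcal D(0,\xi)=(0,*(\eta\w\psi))$ give
\begin{equation}\label{schauder}
\|\eta\|_{C^{0,\nu}(B_{r_0})}\le C\|\xi\|_{C^{1,\nu}(B_{r_0})}\le C'\big(\|\eta\w\psi\|_{C^{0,\nu}(B_{2r_0})}+\|\eta\|_{L^2(B_{2r_0})}\big),
\end{equation}
with constants independent of the centre of the ball.

\begin{Lem}\label{inverse}
There is a bounded linear map $P$, from closed $6$-forms in $L^2\cap C^{0,\nu}$ to exact $2$-forms in $L^2\cap C^{0,\nu}$, such that $(P\zeta)\w\psi=\zeta$.
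\end{Lem}

\begin{proof}
Let $\mathcal E$ be the $L^2$ closure of $d\Om^1_c(M)$. Its elements pair to zero with all compactly supported closed $5$-forms, so they are exact by Poincar\'e duality. By (\ref{pointwise}) and Stokes' theorem, $\eta\mapsto\eta\w\psi$ is an isometry from $\mathcal E$ into the space of closed $L^2$ $6$-forms.

We claim that it is onto. Its image is closed. If a closed $L^2$ $6$-form $\zeta$ is orthogonal to the image, then $\xi=*\zeta$ satisfies $d^*\xi=0$ and $d\xi\w\psi=0$. So $\nabla^*\nabla\xi=0$. As $\xi\in L^2$ and $M$ is complete, $\xi$ is parallel. A complete non-compact Ricci-flat manifold has infinite volume, so $\xi=0$.

Let $P$ be the inverse isometry. The H\"older bound follows from (\ref{schauder}).
\end{proof}

Let $\mathcal B$ be the Banach space of closed $2$-forms in $L^6\cap C^{0,\nu}$, with the sum of the two norms. By (\ref{schauder}), it contains the curvature $F$ of every $G_2$-instanton with $F\in L^6$.

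\begin{Th}\label{thmgen}
Let $(M,\vp)$ be a connected, complete, non-compact $G_2$ manifold of bounded geometry. There is a real analytic diffeomorphism $\Psi:U\to U'$ between neighbourhoods of $0$ in $\mathcal B$ such that, for all $F\in U$:
\begin{enumerate}
\item $\Psi(F)-F$ is exact and has norm $O(\|F\|^3)$;
\item $F$ solves (\ref{ddt}) if and only if $\Psi(F)\w\psi=0$, and in that case $F$ is smooth.
\end{enumerate}
\end{Th}

\begin{proof}
If $F\in\mathcal B$, then $F^3$ is a closed form in $L^2\cap C^{0,\nu}$. Moreover $L^2\cap C^{0,\nu}$ embeds in $L^6$. So
\[
\Psi(F)=F-\tfrac16P(F^3)
\]
is the sum of the identity and a bounded cubic map $\mathcal B\to\mathcal B$. By the inverse function theorem it is a real analytic diffeomorphism near $0$. Property (1) is clear, and $\Psi(F)\w\psi=F\w\psi-\frac16F^3$ gives the equivalence in (2).

For regularity, write a solution locally as $F=d\xi$ with $d^*\xi=0$ and $\xi\in C^{1,\nu}$, as in (\ref{schauder}). Then $(h,\xi)=(0,\xi)$ solves $\mathcal D(h,\xi)=(0,\frac16*(d\xi)^3)$. After shrinking $U$, the norm $\sup|F|$ is so small that this first order system is elliptic at our solution. Difference quotients and Schauder estimates then show that $\xi$ is smooth.
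\end{proof}

\begin{Cor}
Let $M$ be as in Theorem \ref{thmgen}, and let $L$ be a line bundle admitting a $G_2$-instanton with curvature in $L^6$. This holds whenever $c_1(L)$ has a compactly supported de Rham representative. Then $L$ admits a deformed $G_2$-instanton for $\lambda^3\vp$, for all sufficiently large $\lambda$.
\end{Cor}

\begin{proof}
Let $F_0$ be the curvature of the $G_2$-instanton. The $4$-form of $\lambda^3\vp$ is $\lambda^4\psi$, so $\lambda^2\Psi^{-1}(\lambda^{-2}F_0)$ solves (\ref{ddt}) for $\lambda^3\vp$. It is cohomologous to $F_0$. If $\eta$ is a compactly supported representative of $2\pi c_1(L)$, we can take $F_0=\eta-P(\eta\w\psi)$, which is smooth by elliptic regularity.
\end{proof}

Our last result extends the existence statement of \cite{Fow}, together with the limit to a $G_2$-instanton found there, from the BGGG metric to ALC metrics in general. An ALC manifold is \textit{of cyclic type} if its end is modelled on a principal circle bundle over a $6$-dimensional cone. Such a manifold has bounded geometry, curvature $O(r^{-2})$ and volume growth of order $r^6$, where $r$ is the distance from a base point. By \cite[Theorem B]{FHN3}, on a complete ALC $G_2$ manifold of cyclic type the circle action of the model extends to a circle action preserving $\vp$. Its generator $X$ has bounded length. Infinitely many examples, most with very little further symmetry, are constructed in \cite{FHN2}.

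\begin{Cor}\label{corALC}
Let $(M,\vp)$ be a complete ALC manifold of cyclic type with holonomy $G_2$. Then the trivial line bundle carries a $1$-parameter family of pairwise inequivalent deformed $G_2$-instantons $A_\varepsilon$, for $|\varepsilon|$ small, with curvature
\[
F_\varepsilon=\varepsilon\,dX^\flat+O(\varepsilon^3)\quad\text{in }\mathcal B .
\]
They are non-flat for $\varepsilon\ne0$.
\end{Cor}

\begin{proof}
Since $X$ preserves $\vp$, we have $dX^\flat\w\psi=0$, as recalled in \cite{Fow}. Also $dX^\flat\ne0$, because a metric with holonomy $G_2$ has no parallel vector field. So it suffices to prove that $\nabla X\in L^6$, and to put $F_\varepsilon=\Psi^{-1}(\varepsilon\,dX^\flat)$.

As $X$ is a bounded Killing field, $|\nabla^2X|\le C|\mathrm{Rm}||X|=O(r^{-2})$. Interpolating along geodesics of length $r/2$ gives $|\nabla X|=O(r^{-1})$. By Bochner's formula the bounded function $|X|^2$ is subharmonic, with Laplacian $2|\nabla X|^2$. Green's formula on an exhaustion of $M$ then gives $\int_M\Gamma\,|\nabla X|^2<\infty$, where $\Gamma$ is the minimal positive Green's function with pole at the base point. By the estimate of Li and Yau \cite{LY}, $\Gamma$ is comparable to $\int_r^\infty s\,\vol(B_s)^{-1}ds$, hence to $r^{-4}$ for large $r$. Therefore $|\nabla X|^6\le C\,\Gamma\,|\nabla X|^2$ outside a compact set, and $\nabla X\in L^6$.
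\end{proof}

\end{document}
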